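\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\tilde{\mathcal{W}}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vmu}{{\vec{\mu}}}
\newcommand{\vnu}{{\vec{\nu}}}
\newcommand{\vd}{{\vec{d}}}
\newcommand{\oh}{{h^*}}
\newcommand{\bu}{\bullet}
\newcommand{\lam}{\lambda}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\title{A short proof of the topological vertex formula}
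\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the invariance and the evaluation of the
topological vertex of J.~Li, C.-C.~M.~Liu, K.~Liu and J.~Zhou. The
coefficients of the vertex are rational functions of one equivariant
parameter, and an integral over the moduli of relative stable maps to
$\PP^1$ shows that they have no poles. At integral weights the
three-partition Hodge integrals satisfy elementary linear relations, and
the commutators of these relations determine the vertex. Neither the
Mari\~no-Vafa formula nor the two-partition formula is assumed.
\end{abstract}
\maketitle

\section{Introduction}

The topological vertex of M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa
\cite{AKMV} assembles the Gromov-Witten invariants of a smooth toric
Calabi-Yau threefold from a single function of three partitions. J.~Li,
C.-C.~M.~Liu, K.~Liu and J.~Zhou \cite{LLLZ} defined this function in
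algebraic geometry. It is a generating series $\tC_\vmu(\lam;\bn)$ of
relative invariants of a formal neighborhood of three concurrent lines, with
partitions $\vmu=(\mu^1,\mu^2,\mu^3)$ and framing $\bn\in\ZZ^3$. Being
defined by localization, it depends a priori on torus weights
$\bw=(w_1,w_2,w_3)$ with $w_1+w_2+w_3=0$. The theory consists of three
statements.
\begin{enumerate}
\item[V1.] The series $\tC_\vmu(\lam;\bn)$ does not depend on $\bw$
({\bf Theorem \ref{thm:inv}}).
\item[V2.] With $q=e^{\ii\lam}$, and with $\cW_\vmu$ and $\tW_\vmu$ the
expressions of \cite{AKMV} and \cite{LLLZ} recalled in Section
\ref{sec:sym}, one has ({\bf Theorem \ref{thm:eval}})
$$
\tC_\vmu(\lam;\bn)=q^{\frac12\sum_i\kappa_{\mu^i}n_i}\,\tW_\vmu(q)
=q^{\frac12\sum_i\kappa_{\mu^i}n_i}\,\cW_\vmu(q).
$$
\item[V3.] The invariants of every relative formal toric Calabi-Yau
threefold are independent of the weights and are obtained by gluing vertices
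({\bf Theorem \ref{thm:glue}}).
\end{enumerate}
These are the main results of \cite{LLLZ}, except that the last equality in
V2 was a conjecture there. The difficulty lies in V1 and V2, and we prove
them in three steps.
\begin{enumerate}
\item[S1.] Each coefficient of the vertex is a rational function on the
projective line of weights, regular where $w_1w_2w_3\ne0$
({\bf Lemma \ref{lem:poles}}). Near $w_1=0$ we regard the second and third
legs as descendent insertions on the first. The integral is then taken over
a proper space of maps to $\PP^1$, so there is no pole at $w_1=0$
({\bf Lemma \ref{lem:proper}}). By symmetry there are no poles at all, which
is V1.
\item[S2.] A part $d$ of $\mu^i$ enters a Hodge integral only through the
ratio $d/w_i$. At integral weights, parts on different legs have equal
ratios. This gives a first order linear equation for every integral $\bw$
with nonzero entries ({\bf Lemma \ref{lem:linear}}).
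\item[S3.] By V1 all these equations constrain the same vector, so we may
take their commutators. The equations obtained for $\bw=(m,0,-m)$ prescribe
all logarithmic derivatives in the variables of two legs. Integrating them
gives $\cW_\vmu$.
\end{enumerate}
From geometry we use the foundations of relative stable maps, virtual
localization, Mumford's relation, and the expression of rubber integrals by
double Hurwitz numbers. From algebra we use the Cauchy identities and one
commutation relation. No value of a Hodge integral is needed as input. The
one-partition and two-partition formulae of \cite{LLZ1,OP3,LLZ2} come out as
special cases.

The proof of V1 in \cite[Section 5]{LLLZ} embeds the vertex in a blowup of
$(\PP^1)^3$. It classifies the nearby maps fixed by each circle in the
torus, constructs trivial quotients of their obstruction sheaves, and cuts
the moduli space along the boundary of a tubular neighborhood. The
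expression $\tW_\vmu$ is then deduced from the main theorem of \cite{LLZ2}.
Step S1 replaces the former argument, and S2 and S3 remove the latter input.
The agreement with $\cW_\vmu$ was proved by Maulik, Oblomkov, Okounkov and
Pandharipande \cite{MOOP} through the toric GW/DT correspondence, which
relies on the theories of local curves and of $\mathcal A_n\times\PP^1$.
Maulik and Ranganathan \cite{MR} treat the correspondence for toric pairs by
logarithmic degeneration. Nakatsu and Takasaki \cite{NT} proved
$\tW_\vmu=\cW_\vmu$ with free fermions, and take the geometric results from
\cite{LLLZ}.

The equations in S3 are known. They express the invariance of the vertex
under a quantum torus Lie algebra, which goes back to the Ward identities of
\cite{ADKMV}, and our way of solving them is the unrefined case of the
construction of Awata, Feigin and Shiraishi \cite{AFS}. The work closest to
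S3 is that of Do and Parker \cite{DP}. They prove this symmetry in
Gromov-Witten theory, using exploded manifolds and tropical gluing, and
compute the vertex from it. Ekholm, Longhi and Shende \cite{ELS} obtain the
vertex from a related recursion for skein-valued counts of bordered curves.
The coincidence in S2 was used for $\bw$ proportional to $(1,1,-2)$ in
\cite[Section 8]{LLLZ}, and to $(1,N,-N-1)$ in \cite{NT}. The integral in S1
is that of \cite{LLZ1} with descendents added, and descendents are compared
with edges as in \cite{OP2,OP3}. Proving constancy by excluding poles through
properness is a familiar form of rigidity; see \cite{Oko}. To our knowledge,
what is new here is the proof of V1 by S1, and the derivation of the whole
symmetry from V1 and S2. The calculations in Sections \ref{sec:loc},
\ref{sec:second} and \ref{sec:glue} follow those of \cite{LLLZ}. They are
included so that only definitions need be taken from that paper.

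Section \ref{sec:pre} fixes the definitions, and Section \ref{sec:loc}
writes out the localization formula. We carry out S1 in Section
\ref{sec:inv}, and S2 and S3 in Section \ref{sec:eval}. Section
\ref{sec:glue} deduces V3.

\section{Definitions and Standard Results}\label{sec:pre}

This section collects the objects that appear in V1--V3. Throughout,
$$
\hbar=\ii\,\lam,\qquad q=e^{\hbar},\qquad [m]=q^{m/2}-q^{-m/2},
$$
and functions of $q$ are expanded as Laurent series in $\lam$.

\subsection{Partitions and Symmetric Functions}\label{sec:sym}
We follow \cite{Mac}. A partition $\mu$ has size $|\mu|$, length
$\ell(\mu)$ and transpose $\mu^t$. We put $a_\mu=\prod_j\mu_j$,
$z_\mu=a_\mu|\Aut(\mu)|$ and $\kappa_\mu=\sum_j\mu_j(\mu_j-2j+1)$. Schur
functions are viewed as polynomials
$s_\nu=\sum_\mu\chi_\nu(\mu)p_\mu/z_\mu$ in the power sums, and
$c^\eta_{\mu\nu}$ are the Littlewood-Richardson coefficients. Recall that
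$\kappa_{\nu^t}=-\kappa_\nu$, that
$\chi_{\nu^t}(\mu)=(-1)^{|\mu|-\ell(\mu)}\chi_\nu(\mu)$, and that
\begin{equation}\label{eqn:cauchy}
\exp\sum_{m\ge1}\frac{p_mp'_m}{m}=\sum_\eta s_\eta(p)s_\eta(p'),\qquad
\exp\sum_{m\ge1}\frac{(-1)^{m-1}p_mp'_m}{m}
=\sum_\eta s_\eta(p)s_{\eta^t}(p').
\end{equation}

We write $x_\nu$ for the alphabet $(q^{\nu_j-j+1/2})_{j\ge1}$. Its power
sums are defined for all $k\ne0$ by
$$
p_k(x_\nu)=\frac1{[k]}
+\sum_{j\ge1}\bigl(q^{k(\nu_j-j+\frac12)}-q^{k(-j+\frac12)}\bigr)
=\frac1{[k]}+[k]\sum_{(i,j)\in\nu}q^{k(j-i)}.
$$
The last form shows that $p_{-k}(x_\nu)=-p_k(x_{\nu^t})$. Put
$\cW_{\mu,\nu}=s_\mu(x_\emptyset)s_\nu(x_\mu)$. The two expressions in V2
are
\begin{equation}\label{eqn:W}
\cW_\vmu=q^{\kappa_{\mu^3}/2}\,s_{\mu^2}(x_\emptyset)\sum_\eta
s_{\mu^1/\eta}(x_{(\mu^2)^t})\,s_{(\mu^3)^t/\eta}(x_{\mu^2})
\end{equation}
and, with $2\sigma=(2\sigma_1,2\sigma_2,\dots)$,
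\begin{equation}\label{eqn:tW}
\begin{aligned}
\tW_\vmu={}&q^{-\kappa_{\mu^1}/2+\kappa_{\mu^2}+\kappa_{\mu^3}/4}
\sum_{\nu^+,\nu^1,\nu^3,\eta^1,\eta^3}
c^{\nu^+}_{(\nu^1)^t\mu^2}\,c^{\mu^1}_{(\eta^1)^t\nu^1}\,
c^{\mu^3}_{\eta^3(\nu^3)^t}\\
&\qquad\cdot q^{-\kappa_{\nu^+}-\kappa_{\nu^3}/4}\,\cW_{\nu^+,\nu^3}
\sum_\sigma\frac{\chi_{\eta^1}(\sigma)\chi_{\eta^3}(2\sigma)}{z_\sigma}.
\end{aligned}
\end{equation}
Formula \eqref{eqn:W} is the skew Schur form of the vertex \cite{ORV}. It
turns into the form given in \cite[Section 2.1]{LLLZ} on expanding the skew
Schur functions and using
$s_\mu(x_\emptyset)=q^{\kappa_\mu/2}s_{\mu^t}(x_\emptyset)$.

\subsection{Operators}
Let $Ks_\nu=\frac12\kappa_\nu s_\nu$. For $m>0$ let
$\alpha_m=m\,\partial/\partial p_m$, and let $\alpha_{-m}$ be multiplication
by $p_m$. For $(m,k)\in\ZZ^2-\{0\}$ define
$$
V_{m,k}=q^{-\frac kmK}\alpha_m\,q^{\frac kmK}\quad(m\ne0),\qquad
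V_{0,k}\,s_\nu=p_k(x_\nu)s_\nu.
$$
By the Murnaghan-Nakayama rule, $\alpha_m$ acts on $s_\nu$ by moving one
element $x$ of $\{\nu_j-j+\frac12\}$ to $x-m$, with a sign. This lowers
$\kappa_\nu/2$ by $m(x-m/2)$, so $V_{m,k}$ makes the same move with weight
$q^{k(x-m/2)}$. Thus $V_{m,k}$ is the operator $\mathcal E_m(k\hbar)$ of
\cite[Section 2.2]{OP1}, and the commutation relation given there reads
\begin{equation}\label{eqn:comm}
V_{m,k}V_{m',k'}-V_{m',k'}V_{m,k}=[mk'-m'k]\,V_{m+m',k+k'}
\qquad\text{if }(m+m',k+k')\ne(0,0).
\end{equation}
We use three sets of variables $p^1,p^2,p^3$, on which the operators are
denoted $K_i$, $\alpha^i_m$, $V^i_{m,k}$. We write
$\bp_\vmu=\prod_ip^i_{\mu^i}$ and $\bs_\vmu=\prod_is_{\mu^i}(p^i)$. The size
and length of a tuple of partitions are the sums over its members.

\subsection{Double Hurwitz Numbers}
For $|\nu|=|\mu|$, the exponential generating function of disconnected
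double Hurwitz numbers is
\begin{equation}\label{eqn:Phi}
\Phi_{\nu,\mu}(x)=\sum_{r\ge0}\Phi^{(r)}_{\nu,\mu}x^r
=\sum_\rho e^{\kappa_\rho x/2}\,
\frac{\chi_\rho(\nu)}{z_\nu}\frac{\chi_\rho(\mu)}{z_\mu}.
\end{equation}
Equivalently, $e^{xK}p_\nu=\sum_\mu z_\nu\Phi_{\nu,\mu}(x)p_\mu$. Let
$\cM^\sim_{\chi,\nu,\mu}$ be the moduli of stable maps to a rubber $\PP^1$
with labelled ramification $\nu$ and $\mu$ over the two ends, from possibly
disconnected curves $X$ with $2\chi(\cO_X)=\chi$. Its virtual dimension is
$r-1$, where $r=-\chi+\ell(\nu)+\ell(\mu)>0$. If $\psi$ is the cotangent
class of the target at either end, then \cite[Section 5]{LLZ2}
\begin{equation}\label{eqn:rubber}
\int_{[\cM^\sim_{\chi,\nu,\mu}]^\vir}\psi^{r-1}
=|\Aut(\nu)|\,|\Aut(\mu)|\,\Phi^{(r)}_{\nu,\mu}.
\end{equation}

\subsection{Three-Partition Hodge Integrals}
Let $w_1+w_2+w_3=0$, read indices modulo $3$, and put $\tau_i=w_{i+1}/w_i$.
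With $\Lambda_g^\vee(u)=u^g-\lam_1u^{g-1}+\dots+(-1)^g\lam_g$, set
$$
H_{g,k}(y_1,\dots,y_k)=(w_1w_2w_3)^{k-1}\int_{\overline{\cM}_{g,k}}
\frac{\Lambda_g^\vee(w_1)\Lambda_g^\vee(w_2)\Lambda_g^\vee(w_3)}
{\prod_j(1-y_j\psi_j)}\qquad(k\ge1).
$$
In the stable range this is a polynomial in $\bw$ and $y$, symmetric in the
$y_j$. The unstable cases are defined as usual by
$$
H_{0,1}(y)=\frac1{y^2},\qquad H_{0,2}(y_1,y_2)=\frac{w_1w_2w_3}{y_1+y_2}.
$$
Put $E_d(\tau)=\prod_{a=1}^{d-1}(d\tau+a)/(d-1)!$. The generating function
of three-partition Hodge integrals is
\begin{equation}\label{eqn:G}
G=\sum_{g\ge0,\,k\ge1}\frac{(-\ii)^k\lam^{2g-2+k}}{k!}
\sum_{\substack{i_1,\dots,i_k\in\{1,2,3\}\\ d_1,\dots,d_k\ge1}}
H_{g,k}\Bigl(\frac{d_1}{w_{i_1}},\dots,\frac{d_k}{w_{i_k}}\Bigr)
\prod_{j=1}^k\frac{E_{d_j}(\tau_{i_j})}{w_{i_j}^2}\,p^{i_j}_{d_j},
\end{equation}
and $G^\bu=\exp G=\sum_\vmu G^\bu_\vmu(\lam;\bw)\bp_\vmu$. By a
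\emph{coefficient} of such a series we mean the coefficient of a monomial in
$\lam$ and the $p^i_d$. By a dimension count the coefficients of $G$ are
homogeneous of degree $0$ in $\bw$, so they are rational functions on a
projective line. The series $G$ is invariant under the cyclic substitution
$(w_i,p^i)\mapsto(w_{i+1},p^{i+1})$.

\subsection{Formal Relative Gromov-Witten Invariants}\label{sec:def}
We restate the definitions of \cite[Sections 3, 4 and 6]{LLLZ} in terms of
flags. Let $T=(\CC^*)^2$, with character lattice $\ZZ u_1\oplus\ZZ u_2$. Let
$\Gamma$ be a finite graph with vertices of valence $1$, $2$ or $3$. A
\emph{flag} $h$ is an edge with a chosen end, and $\oh$ is the other flag of
the same edge. Put $\delta_h=1$ if the chosen end is trivalent and
$\delta_h=0$ otherwise. A \emph{formal toric Calabi-Yau (FTCY) graph} has
characters $t_h,l_h$ attached to its flags, subject to these conditions:
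\begin{itemize}
\item $t_\oh=-t_h$ and $t_h\wedge l_h=u_1\wedge u_2$;
\item the flags $h_1,h_2,h_3$ at a trivalent vertex $v$ have
$(t_{h_i},l_{h_i})=(w_i,w_{i+1})$ for a triple $\bw=\bw^v$ with sum zero;
\item the two flags at a bivalent vertex have opposite values of $(t,l)$.
\end{itemize}
Put $\tau_h=l_h/t_h$. Then $n_h=\tau_h-\tau_\oh$ is an integer. (In
\cite{LLLZ} a flag is an oriented edge $e$, and $t_h,l_h,n_h$ are called
$\mathfrak p(e),\mathfrak l_0(e),n^e$.)

To an edge one attaches the formal neighborhood of the zero section in a
bundle $L_h\oplus L_\oh\to\PP^1$. At the fixed point belonging to a flag
$h$, the weights of $T\PP^1$, $L_h$, $L_\oh$ are $t_h$, $l_h$,
$-l_h-\delta_ht_h$; hence $\deg L_h=n_h-\delta_\oh$. These pieces are glued
as the three axes of $\CC^3$ at a trivalent vertex, and along a fiber, with
normal crossings, at a bivalent vertex. This gives a formal threefold $Y$.
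The fibers at the univalent vertices form the relative divisor $D$.

Fix degrees $\vd=(d^e)$ on the edges and compatible ramification partitions
$\vmu=(\mu^v)$ at the univalent vertices. Let $\cM_\chi$ be the moduli of
relative stable maps \cite{Li1,Li2} to $(Y,D)$ with these data. The domains
$X$ may be disconnected, have $2\chi(\cO_X)=\chi$, and have no contracted
connected component. At a univalent vertex $v$ with flag $h(v)$, the
relative points are constrained to the axis $L_{h(v)}$, whose normal weight
in $D$ is $-l_{h(v)}$. The formal relative invariants are thus the
coefficients of
$$
F^{\Gamma}_{\vd,\vmu}=\sum_\chi\lam^{-\chi+\ell(\vmu)}
\prod_{v\ \mathrm{univalent}}\frac{(-l_{h(v)})^{\ell(\mu^v)}}{|\Aut(\mu^v)|}
\int_{[\cM_\chi^T]^\vir}\frac1{e_T(N^\vir)}\ \in\ \QQ(u_1/u_2)((\lam)).
$$

The \emph{topological vertex} with framing $\bn$ is the graph with one
trivalent vertex, three univalent vertices, and $n_{h_i}=n_i$. For this
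graph $\vd$ is determined by $\vmu$, and $\tC_\vmu(\lam;\bn)$ is defined by
\begin{equation}\label{eqn:tCdef}
\sum_\vmu\tC_\vmu(\lam;\bn)\,\bs_\vmu
=\sum_\vmu(-1)^{\sum_i(n_i-1)|\mu^i|}\,\ii^{\,\ell(\vmu)}\,
F^\Gamma_{\vd,\vmu}\,\bp_\vmu .
\end{equation}

\section{Localization and Hodge Integrals}\label{sec:loc}

In this section $\Gamma$ has no bivalent vertices. We express its invariants
through $G^\bu$ and $\Phi$.

\subsection{Torus Fixed Points}\label{sec:rules}
Over each edge $e$, a $T$-fixed map consists of covers of $\PP^1$ totally
ramified at both fixed points; their degrees form a partition $\nu^e$ of
$d^e$. Over a trivalent vertex it has contracted curves or points. Over a
univalent vertex it has either the relative points or a map to rubber. The
virtual localization formula \cite{GP,GV} takes the following form. Label
the parts of each $\nu^e$, multiply the factors below, divide by
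$\prod_e|\Aut(\nu^e)|$, and sum over all discrete data.
\begin{enumerate}
\item[(a)] A cover $f$ of degree $d$ contributes $1/d$ times the inverse
Euler class of the moving part of $(H^0-H^1)(f^*T_Y(-\log D))$.
\item[(b)] A connected curve of genus $g$ over a trivalent vertex, meeting
$k$ covers of degrees $d_j$ and directions $i_j$, contributes
$$
\lam^{2g-2+k}\,y_1\cdots y_k\,H_{g,k}(y_1,\dots,y_k),\qquad
y_j=d_j/w_{i_j}.
$$
The cases $(g,k)=(0,1)$ and $(0,2)$ are a free end of a cover and a node
between two covers.
\item[(c)] A univalent vertex with weights $(t,l)$, edge partition $\nu$ and
ramification $\mu$ contributes $(-l)^{\ell(\mu)}\delta_{\nu\mu}$ if there is
no rubber, and otherwise
$$
\lam^r\,\frac{(-l)^{\ell(\mu)}}{|\Aut(\mu)|}\,(-l^2)^{\ell(\nu)-\chi/2}
\int_{[\cM^\sim_{\chi,\nu,\mu}]^\vir}\frac{a_\nu}{t-\psi}.
$$
\end{enumerate}
In (c), the directions along $D$ give $-l^2$ for each of the $\ell(\nu)$
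nodes. For each connected component of genus $g$ they give
$\Lambda^\vee_g(l)\Lambda^\vee_g(-l)/(-l^2)$, which is $(-l^2)^{g-1}$ by
Mumford's relation \cite{Mum}.

\begin{lemm}\label{lem:edge}
The inverse Euler class in {\rm(a)} is
$(-1)^{n_hd}\epsilon_h(d)\epsilon_\oh(d)$, where
$\epsilon_h(d)=(-1)^dE_d(\tau_h)/t_h$ if $\delta_h=1$, and
$\epsilon_h(d)=1/l_h$ if $\delta_h=0$.
\end{lemm}

\begin{proof}
Put $t=t_h/d$, and let $\gamma$ be a symbol with $\gamma(x+t)=x\gamma(x)$.
For a line bundle of degree $k$ on the cover, with weights $x$ over $h$ and
$y=x-kt$ over $\oh$, the Euler class of $H^0-H^1$ is
$$
\frac{\gamma(x+t)}{\gamma(y)}=(-1)^{k+1}\frac{\gamma(-y+t)}{\gamma(-x)}.
$$
Use the first form for $f^*L_h$ and the second for $f^*L_\oh$. The moving
weights of the logarithmic tangent direction have product
$(d!\,t^d)^{\delta_h}(d!\,(-t)^d)^{\delta_\oh}$. The inverse Euler class is
therefore
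$$
(-1)^{n_hd}\cdot
\frac{(-1)^{d\delta_h}\,\gamma(l_h+\delta_ht_h)}
{(d!\,t^d)^{\delta_h}\,\gamma(l_h+t)}\cdot
\frac{-\gamma(-l_\oh+\delta_\oh t_h)}
{(d!\,(-t)^d)^{\delta_\oh}\,\gamma(-l_\oh+t)} .
$$
Since $l_h/t=d\tau_h$ and $-l_\oh/t=d\tau_\oh$, the two fractions are
$\epsilon_h(d)$ and $\epsilon_\oh(d)$.
\end{proof}

\subsection{Sum over Fixed Points}
In a product over edges, $h$ denotes either flag of $e$. We write $\vnu^v$
for the triple of edge partitions at a trivalent vertex, and $\nu^v$ for the
edge partition at a univalent one.

\begin{prop}\label{prop:loc}
We have
\begin{equation}\label{eqn:loc}
\begin{aligned}
F^\Gamma_{\vd,\vmu}=\sum_{|\nu^e|=d^e}\ &\prod_e(-1)^{n_hd^e}z_{\nu^e}
\prod_{v\ \mathrm{trivalent}}(-1)^{|\vnu^v|}\,\ii^{\,\ell(\vnu^v)}\,
G^\bu_{\vnu^v}(\lam;\bw^v)\\
&\cdot\prod_{v\ \mathrm{univalent}}\ii^{\,-\ell(\nu^v)-\ell(\mu^v)}\,
\Phi_{\nu^v,\mu^v}(-\tau_{h(v)}\hbar).
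\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eqn:C}
\sum_\vmu\tC_\vmu(\lam;\bn)\,\bs_\vmu=q^{\sum_in_iK_i}\,\bC,
\qquad\text{where}\quad \bC=q^{-\sum_i\tau_iK_i}\,G^\bu .
\end{equation}
\end{prop}

\begin{proof}
Put $\epsilon_h(\nu)=\prod_j\epsilon_h(\nu_j)$. By Lemma \ref{lem:edge}, an
edge with partition $\nu$ contributes
$(-1)^{n_h|\nu|}z_\nu\cdot(\epsilon_h(\nu)/z_\nu)\cdot
(\epsilon_\oh(\nu)/z_\nu)$, automorphisms included. Assign the last two
factors to the ends of the edge.

At a trivalent vertex, a part $d$ in direction $i$ now has weight
$(\epsilon_{h_i}(d)/d)(d/w_i)=(-1)^dE_d(\tau_i)/w_i^2$, and there is an
overall factor $1/\prod_i|\Aut(\nu^i)|$. Summing over the distributions of
the parts among connected curves exponentiates \eqref{eqn:G}, and gives the
stated factor. At a univalent vertex, (c) and \eqref{eqn:rubber} give, for
every $r\ge0$,
$$
l^{-\ell(\nu)}(-l)^{\ell(\mu)}(-l^2)^{\ell(\nu)-\chi/2}
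(\lam/t)^r\,\Phi^{(r)}_{\nu,\mu}
=\ii^{\,-\ell(\nu)-\ell(\mu)}(-\hbar\,l/t)^r\,\Phi^{(r)}_{\nu,\mu}.
$$
This proves \eqref{eqn:loc}. For the topological vertex we have
$-\tau_{h_i^*}=n_i-\tau_i$, so \eqref{eqn:C} follows from \eqref{eqn:tCdef}
and the operator form of \eqref{eqn:Phi}.
\end{proof}

\section{Invariance of the Vertex}\label{sec:inv}

The aim of this section is the following theorem.

\begin{theo}[invariance]\label{thm:inv}
The series $\bC$, and hence every $\tC_\vmu(\lam;\bn)$, is independent of
$\bw$.
\end{theo}

The operators $K_i$ preserve degrees, so each coefficient of $\bC$ is a
finite sum of rational functions on the projective line of weights. We show
that it has no pole.

\subsection{Poles of the Hodge Integrals}
The second derivative of the $(g,k)=(0,2)$ part of $G$ with respect to
$p^i_d$ and $p^j_{d'}$ is
\begin{equation}\label{eqn:A}
A^{ij}_{dd'}=-\frac{w_1w_2w_3}{w_iw_j}\cdot
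\frac{E_d(\tau_i)E_{d'}(\tau_j)}{dw_j+d'w_i}.
\end{equation}

\begin{lemm}\label{lem:poles}
The coefficient of $\lam^a\bp_\vmu$ in $G$ can have poles only at the points
$w_i=0$ for which $\mu^i\ne\emptyset$.
\end{lemm}

\begin{proof}
This is visible in \eqref{eqn:G} for all terms other than \eqref{eqn:A} with
$i\ne j$. By cyclic symmetry take $(i,j)=(1,2)$, so that the term is
$-w_3E_d(\tau_1)E_{d'}(\tau_2)/\xi$ with $\xi=dw_2+d'w_1$. If $d'<d$, then
$E_d(\tau_1)$ has the factor $d\tau_1+d'=\xi/w_1$. If $d'>d$, then
$E_{d'}(\tau_2)$ has the factor $d'\tau_2+d'-d=-\xi/w_2$. If $d'=d$, then
$w_3=-\xi/d$. In each case $\xi$ cancels.
\end{proof}

\subsection{Two Legs as Descendents}
Let $G'=G-G|_{p^1=0}$ be the sum of the terms of $G$ that involve the first
leg.

\begin{lemm}\label{lem:proper}
The coefficients of $q^{-\tau_1K_1}\exp G'$ are regular at $w_1=0$.
\end{lemm}

\begin{proof}
Fix $\vmu$. We may assume $\mu^1\ne\emptyset$. List the parts of $\mu^2$ and
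$\mu^3$ as $d_1,\dots,d_m$, where $d_j$ belongs to $\mu^{i_j}$. Let $\cM$ be
the moduli of relative stable maps to $(\PP^1,\infty)$ with ramification
$\mu^1$ and $m$ further marked points. As before the domains $X$ may be
disconnected, have $2\chi(\cO_X)=\chi$, and have no contracted connected
component. The stack $\cM$ is proper \cite{Li1}. Let $\pi$ be its universal
curve and $f$ the universal map, composed with the contraction to $\PP^1$.

Let $T$ act on $\PP^1$ with tangent weight $w_1$ at $0$, and on
$N=\cO\oplus\cO(-1)$ with weights $(w_2,w_3)$ at $0$ and $(w_2,-w_2)$ at
$\infty$. This is the first leg of the vertex with $n_1=0$. If the domain
has $c$ connected components, then $H^0(f^*\cO)=\CC^c$ has weight $w_2$ and
$H^0(f^*\cO(-1))=0$. As $c$ is locally constant, $R^1\pi_*f^*N$ is a vector
bundle and $e_T(-R\pi_*f^*N)=w_2^{-c}\,e_T(R^1\pi_*f^*N)$. Because $\cM$ is
proper, it follows that
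\begin{equation}\label{eqn:I}
I_\chi(y)=\frac{w_2^{\ell(\mu^1)}}{|\Aut(\mu^1)|}\int_{[\cM]^\vir}
e_T(-R\pi_*f^*N)\prod_{j=1}^m
\frac{w_2w_3\,\mathrm{ev}_j^*[0]}{1-y_j\psi_j}
\end{equation}
is a power series in $y_1,\dots,y_m$ with coefficients in
$\QQ[w_1,w_2^{\pm1}]$.

Now compute \eqref{eqn:I} by localization. Only fixed maps with all $m$
points over $0$ contribute, and the $j$-th point gives
$w_1w_2w_3/(1-y_j\psi_j)$. Factors (a) and (c) of Section \ref{sec:rules}
are unchanged. In (b), a curve over $0$ that meets covers of degrees
$\nu_1,\dots,\nu_k$ and carries the marked points $j\in J$ now contributes,
apart from the power of $\lam$,
\begin{equation}\label{eqn:bprime}
\frac{\nu_1}{w_1}\cdots\frac{\nu_k}{w_1}\,
H_{g,k+|J|}\Bigl(\frac{\nu_1}{w_1},\dots,\frac{\nu_k}{w_1},
(y_j)_{j\in J}\Bigr).
\end{equation}
This includes a marked point at the end of a cover of degree $d$, for there
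$\psi_j=-w_1/d$ and
$$
\frac{w_1w_2w_3}{1+y_jw_1/d}=\frac d{w_1}\,H_{0,2}\Bigl(\frac d{w_1},y_j\Bigr).
$$
In \eqref{eqn:bprime} we always have $k\ge1$, since no connected component
of the domain is contracted. We draw two conclusions.

First, $I_\chi(y)$ is the expansion of a rational function, and
$Q(y)I_\chi(y)$ is a polynomial in $y$, where
$$
Q(y)=\prod_{j=1}^m\prod_{d=1}^{|\mu^1|}(d+w_1y_j).
$$
By \eqref{eqn:I} the coefficients of this polynomial lie in
$\QQ[w_1,w_2^{\pm1}]$. Substitute $y_j=d_j/w_{i_j}$. Since $i_j\ne1$, these
values are regular at $w_1=0$, and $Q$ does not vanish there. So $I_\chi$,
after this substitution, is regular at $w_1=0$.

Second, after the substitution the integrals \eqref{eqn:bprime} are exactly
those that occur in $G'$. Summing as in Proposition \ref{prop:loc}, and
supplying the weights that \eqref{eqn:G} gives to the parts $d_j$, we find
that the coefficient of $\bp_\vmu$ in $q^{-\tau_1K_1}\exp G'$ is
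$$
\frac{(-1)^{|\mu^1|}\,\ii^{\,\ell(\mu^1)-m}}{|\Aut(\mu^2)|\,|\Aut(\mu^3)|}
\prod_{j=1}^m\frac{E_{d_j}(\tau_{i_j})}{w_{i_j}^2}\,
\sum_\chi\lam^{-\chi+\ell(\vmu)}\,
I_\chi\Bigl(\frac{d_1}{w_{i_1}},\dots,\frac{d_m}{w_{i_m}}\Bigr).
$$
The prefactor is also regular at $w_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
By Lemma \ref{lem:poles}, the coefficients of $\bC$ are regular where
$w_1w_2w_3\ne0$. Write
$$
\bC=q^{-\tau_2K_2-\tau_3K_3}
\Bigl(\exp\bigl(G|_{p^1=0}\bigr)\cdot q^{-\tau_1K_1}\exp G'\Bigr).
$$
The functions $\tau_2$ and $\tau_3$ are regular at $w_1=0$. So are the two
factors in parentheses, by Lemmas \ref{lem:poles} and \ref{lem:proper}.
Cyclic symmetry gives regularity at $w_2=0$ and $w_3=0$. A rational function
on $\PP^1$ without poles is constant.
\end{proof}

\section{Evaluation of the Vertex}\label{sec:eval}

In this section we determine $\bC$.

\begin{theo}[evaluation]\label{thm:eval}
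We have $\bC=\sum_\vmu\cW_\vmu\,\bs_\vmu=\sum_\vmu\tW_\vmu\,\bs_\vmu$.
Consequently {\rm V2} holds, and
\begin{equation}\label{eqn:hodge}
G^\bu_\vmu(\lam;\bw)=\sum_{|\nu^i|=|\mu^i|}\tW_\vnu(q)\prod_{i=1}^3
q^{\tau_i\kappa_{\nu^i}/2}\,\frac{\chi_{\nu^i}(\mu^i)}{z_{\mu^i}} .
\end{equation}
\end{theo}

Both consequences are read off from \eqref{eqn:C}. To prove the first
assertion we find linear equations for $\bC$ and solve them.

\subsection{Linear Relations at Integral Weights}

\begin{lemm}\label{lem:linear}
Let $w_1,w_2,w_3$ be nonzero integers with sum zero. Then $G^\bu$, evaluated
at these weights, satisfies
$$
\sum_{i=1}^3(-1)^{w_iw_{i+1}}\alpha^i_{w_i}\,G^\bu=0 .
$$
\end{lemm}

\begin{proof}
The evaluation makes sense by Lemma \ref{lem:poles}. By cyclic symmetry we
may assume $\bw=\pm(a,b,-c)$ with $a,b>0$ and $c=a+b$. The series $G$ is the
same for both signs, so we evaluate it at $(a,b,-c)$. With
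$B=(c-1)!/(a!\,b!)$, we have at this point
\begin{equation}\label{eqn:Evalues}
E_a(\tau_1)=aB,\qquad E_b(\tau_2)=(-1)^{b-1}bB,\qquad
c\tau_3+a=0,\qquad \frac{E_c(\tau_3)}{c\tau_3+a}=\frac{(-1)^{a-1}}{abB},
\end{equation}
where the last quotient is taken as a polynomial in $\tau_3$.

Applying $\alpha^i_d$ to \eqref{eqn:G}, for $d>0$, fixes one argument of $H$
to be $d/w_i$, with weight $dE_d(\tau_i)/w_i^2$. For $(i,d)=(1,a)$, $(2,b)$,
$(3,c)$ the arguments are $1,1,-1$ and the weights are $B$, $(-1)^{b-1}B$,
$0$. So in $(\alpha^1_a+(-1)^b\alpha^2_b)G$ and in $\alpha^3_cG$ every term
cancels or vanishes, unless $H$ is singular at its arguments. This happens
only for $H_{0,2}(1,-1)$, and the three pairs above are the only ones with
$d/w_i=\pm1$. Thus only $A^{13}_{ac}$ and $A^{23}_{bc}$ survive. Identically
in $\bw$ we have
$$
aw_3+cw_1=w_3(c\tau_3+a)=-(bw_3+cw_2),
$$
so \eqref{eqn:A} and \eqref{eqn:Evalues} give $A^{13}_{ac}=(-1)^{a-1}/c$ and
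$A^{23}_{bc}=(-1)^{c-1}/c$. Hence
$$
\bigl(\alpha^1_a+(-1)^b\alpha^2_b\bigr)G=(-1)^{a-1}p^3_c,\qquad
\alpha^3_c\,G=(-1)^{a-1}\bigl(p^1_a+(-1)^bp^2_b\bigr).
$$
These say that
$\alpha^1_{\pm a}+(-1)^b\alpha^2_{\pm b}+(-1)^a\alpha^3_{\mp c}$ annihilates
$\exp G$. Multiplying by $(-1)^{ab}$ gives the lemma.
\end{proof}

\subsection{Commutators and the Expression $\cW_\vmu$}
For every $\bw\in\ZZ^3-\{0\}$ with sum zero, put
$$
R_\bw=\sum_{i=1}^3(-1)^{w_iw_{i+1}}\,V^i_{w_i,w_{i+1}} .
$$
If no $w_i$ vanishes, then
$V^i_{w_i,w_{i+1}}=q^{-\tau_iK_i}\alpha^i_{w_i}q^{\tau_iK_i}$, and Lemma
\ref{lem:linear} says that $R_\bw\bC=0$. By Theorem \ref{thm:inv}, the
series $\bC$ in this equation is the same for all $\bw$.

The determinant $\Delta=w_iw'_{i+1}-w'_iw_{i+1}$ of two such triples does
not depend on $i$, and
$(w_i+w_i')(w_{i+1}+w'_{i+1})\equiv w_iw_{i+1}+w'_iw'_{i+1}+\Delta$ modulo
$2$. So \eqref{eqn:comm} gives
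$$
R_\bw R_{\bw'}-R_{\bw'}R_\bw=(-1)^\Delta[\Delta]\,R_{\bw+\bw'}
\qquad(\bw+\bw'\ne0).
$$
Take $\bw=(2m,m,-3m)$ and $\bw'=(-m,-m,2m)$ with $m\ne0$. Then
$\Delta=-m^2\neq0$, and therefore $R_{(m,0,-m)}\bC=0$. Explicitly,
\begin{equation}\label{eqn:ward}
\bigl(\alpha^1_m+V^2_{0,-m}+(-1)^mq^{K_3}\alpha^3_{-m}q^{-K_3}\bigr)\bC=0
\qquad(m\ne0).
\end{equation}

Expand $q^{-K_3}\bC=\sum_\nu\bC_\nu(p^1,p^3)\,s_\nu(p^2)$. The operator
$V^2_{0,-m}$ is diagonal in this expansion. For $m>0$, equation
\eqref{eqn:ward} at $m$ and at $-m$ reads
$$
m\frac{\partial\bC_\nu}{\partial p^1_m}
=\bigl(p_m(x_{\nu^t})+(-1)^{m-1}p^3_m\bigr)\bC_\nu,\qquad
m\frac{\partial\bC_\nu}{\partial p^3_m}
=(-1)^{m-1}\bigl(p_m(x_\nu)+p^1_m\bigr)\bC_\nu .
$$
Hence
$$
\bC_\nu=\bC_\nu(0,0)\exp\sum_{m\ge1}\frac1m\Bigl(p_m(x_{\nu^t})\,p^1_m
+(-1)^{m-1}p_m(x_\nu)\,p^3_m+(-1)^{m-1}p^1_mp^3_m\Bigr).
$$
Expanding the three exponentials by \eqref{eqn:cauchy}, we see that the
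coefficient of $\bs_\vmu$ in $\bC$ is
$$
q^{\kappa_{\mu^3}/2}\,\bC_{\mu^2}(0,0)\sum_\eta
s_{\mu^1/\eta}(x_{(\mu^2)^t})\,s_{(\mu^3)^t/\eta}(x_{\mu^2}).
$$
Since $\bC$ has constant term $1$, the coefficient of
$\bs_{(\nu,\emptyset,\emptyset)}$ is $s_\nu(x_\emptyset)$. Being independent
of $\bw$, the series $\bC$ is invariant under cyclic permutations of
$p^1,p^2,p^3$. So $\bC_\nu(0,0)$, which is the coefficient of
$\bs_{(\emptyset,\nu,\emptyset)}$, also equals $s_\nu(x_\emptyset)$.
Comparing with \eqref{eqn:W}, we obtain $\bC=\sum_\vmu\cW_\vmu\bs_\vmu$.

\subsection{The Expression $\tW_\vmu$}\label{sec:second}
As in \cite[Section 8]{LLLZ}, the second expression arises at
$\bw=(1,1,-2)$, where $(\tau_1,\tau_2,\tau_3)=(1,-2,-\frac12)$. Lemma
\ref{lem:linear} for $(m,m,-2m)$, $m>0$, gives
$\alpha^1_mG^\bu=(-1)^{m-1}(\alpha^2_m+p^3_{2m})G^\bu$. These equations
determine $G^\bu$ from its restriction to $p^1=0$:
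$$
G^\bu(p^1,p^2,p^3)=G^\bu(0,p^+,p^3)\,
\exp\sum_{m\ge1}\frac{(-1)^{m-1}}m\,p^1_mp^3_{2m},\qquad
p^+_m=(-1)^{m-1}p^1_m+p^2_m .
$$
By \eqref{eqn:W} we have
$\cW_{\emptyset,\nu^+,(\nu^3)^t}=q^{-\kappa_{\nu^3}/2}\cW_{\nu^+,\nu^3}$.
The formula just proved for $\bC$ therefore gives the first of the following
expansions; the other two are standard.
\begin{align*}
G^\bu(0,p^+,p^3)&=\sum_{\nu^+,\nu^3}q^{-\kappa_{\nu^+}-\kappa_{\nu^3}/4}\,
\cW_{\nu^+,\nu^3}\,s_{\nu^+}(p^+)\,s_{(\nu^3)^t}(p^3),\\
s_{\nu^+}(p^+)&=\sum_{\nu^1,\mu^2}c^{\nu^+}_{(\nu^1)^t\mu^2}\,
s_{\nu^1}(p^1)\,s_{\mu^2}(p^2),\\
\exp\sum_{m\ge1}\frac{(-1)^{m-1}}m\,p^1_mp^3_{2m}
&=\sum_{\sigma,\eta^1,\eta^3}
\frac{\chi_{\eta^1}(\sigma)\chi_{\eta^3}(2\sigma)}{z_\sigma}\,
s_{(\eta^1)^t}(p^1)\,s_{\eta^3}(p^3).
\end{align*}
Multiplying them, we find that the coefficient of $\bs_\vmu$ in $G^\bu$ is
the sum in \eqref{eqn:tW}. Passing to $\bC=q^{-K_1+2K_2+K_3/2}G^\bu$
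supplies the prefactor. This finishes the proof of Theorem \ref{thm:eval}.
\qed

\section{Gluing Formulae}\label{sec:glue}

We now pass from the vertex to an arbitrary FTCY graph.

\begin{theo}[gluing]\label{thm:glue}
For every FTCY graph $\Gamma$, the coefficients of $F^\Gamma_{\vd,\vmu}$ are
rational numbers independent of $u_1,u_2$. They are computed as follows.
\begin{enumerate}
\item If $\Gamma$ has no bivalent vertex, then
$$
F^\Gamma_{\vd,\vmu}=\sum_\rho\prod_e(-1)^{(n_h+1)d^e}
q^{n_h\kappa_{\rho^h}/2}
\prod_{v\ \mathrm{trivalent}}\cW_{\rho^{h_1},\rho^{h_2},\rho^{h_3}}
\prod_{v\ \mathrm{univalent}}
\frac{\chi_{(\rho^{h(v)})^t}(\mu^v)}{\ii^{\,\ell(\mu^v)}z_{\mu^v}} .
$$
Here $\rho$ assigns to each flag $h$ of each edge $e$ a partition $\rho^h$
of $d^e$, with $\rho^\oh=(\rho^h)^t$.
\item Let $\Gamma^v$ be obtained by splitting a bivalent vertex $v$ into two
univalent vertices. Then
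$F^\Gamma_{\vd,\vmu}=\sum_\sigma z_\sigma
F^{\Gamma^v}_{\vd,(\vmu,\sigma,\sigma)}$.
\item Let $\Gamma_v$ be obtained by erasing a bivalent vertex $v$ and
merging its two edges. Then $F^{\Gamma_v}_{\vd,\vmu}=F^\Gamma_{\vd,\vmu}$.
\end{enumerate}
\end{theo}

\begin{proof}
The first assertion follows from (1) and (2). We shall use the orthogonality
of characters in the form
\begin{equation}\label{eqn:ortho}
\sum_{|\nu|=d}(-1)^{\ell(\nu)}\,
\frac{\chi_\rho(\nu)\chi_{\rho'}(\nu)}{z_\nu}=(-1)^d\,\delta_{\rho',\rho^t}.
\end{equation}

(1) Substitute \eqref{eqn:hodge} and \eqref{eqn:Phi} into \eqref{eqn:loc},
transposing the summation variable in \eqref{eqn:Phi}. Each vertex then
carries the factor in the statement. Each flag $h$ of an edge with partition
$\nu$ carries
$$
(-1)^{|\nu|}\,\ii^{\,\ell(\nu)}\,q^{\tau_h\kappa_{\rho^h}/2}\,
\chi_{\rho^h}(\nu)/z_\nu .
$$
Sum over $\nu$ by \eqref{eqn:ortho} and use $\tau_h-\tau_\oh=n_h$.

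(2) This is the splitting formula of \cite{Li2}, which we check on the fixed
loci. Let the flags at $v$ have weights $\pm(t,l)$ and edge partitions
$\nu,\nu'$. The factors of Section \ref{sec:rules} away from $v$ are the
same for $\Gamma$ and $\Gamma^v$. Cutting the domain at the $\ell(\sigma)$
nodes over a singular fiber preserves the power of $\lam$. In the fiber
directions it produces $(-l^2)^{\ell(\sigma)}$, which is the product of the
constraints at the two new vertices. It remains to compare the factors in
the direction of the edges.

If the target is not expanded at $v$, the factor is $z_\nu\delta_{\nu\nu'}$:
there are $|\Aut(\nu)|$ matchings of the covers, each of multiplicity
$a_\nu$. For expanded targets, recall from \cite[Section 3]{Li2} that the
maps to the singular target are cut out, among maps to its smoothing family,
by a section of the product of the smoothing lines of all target nodes over
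$v$. The factor is therefore
$$
a_\nu a_{\nu'}\int_{[\cM^\sim_{\chi,\nu,\nu'}]^\vir}
\frac{(t-\psi)+(-t-\psi')+\mathcal D}{(t-\psi)(-t-\psi')},
$$
where $\psi,\psi'$ are the cotangent classes at the two ends and
$\mathcal D$ is the divisor on which the rubber breaks. By \cite{Li2},
$\mathcal D$ cuts the virtual class into the sum of the classes
$(a_\sigma/|\Aut(\sigma)|)\,[\cM^\sim_{\chi_1,\nu,\sigma}]^\vir\times
[\cM^\sim_{\chi_2,\sigma,\nu'}]^\vir$ with
$\chi_1+\chi_2-2\ell(\sigma)=\chi$. The unexpanded term and the three terms
of the numerator are thus, for each $\chi$, the four terms of
$$
\sum_\sigma z_\sigma
\Bigl(\delta_{\nu\sigma}+\sum_{\chi_1}
\int_{[\cM^\sim_{\chi_1,\nu,\sigma}]^\vir}
\frac{a_\nu/|\Aut(\sigma)|}{t-\psi}\Bigr)
\Bigl(\delta_{\nu'\sigma}+\sum_{\chi_2}
\int_{[\cM^\sim_{\chi_2,\nu',\sigma}]^\vir}
\frac{a_{\nu'}/|\Aut(\sigma)|}{-t-\psi'}\Bigr).
$$
The two parentheses are the factors (c) at the new univalent vertices.

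(3) By (2) we may assume that $v$ is the only bivalent vertex. Apply (2) at
$v$, then (1) to $\Gamma^v$, and sum over $\sigma$ by \eqref{eqn:ortho}.
This forces the partitions on the two flags at $v$ to be transposes of each
other, and gives a sign $(-1)^{|\sigma|}$. The two flags have the same
$\tau_h$, so the integers $n_h$ of the two edges, oriented alike, add up to
that of the merged edge. The result is formula (1) for $\Gamma_v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKMV} M.~Aganagic, R.~Dijkgraaf, A.~Klemm, M.~Mari\~no and
C.~Vafa, \emph{Topological strings and integrable hierarchies}, Comm. Math.
Phys. 261 (2006), 451--516.

\bibitem{AKMV} M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa, \emph{The
topological vertex}, Comm. Math. Phys. 254 (2005), 425--478.

\bibitem{AFS} H.~Awata, B.~Feigin and J.~Shiraishi, \emph{Quantum algebraic
approach to refined topological vertex}, J. High Energy Phys. 2012, no.~3,
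041.

\bibitem{DP} N.~Do and B.~Parker, \emph{The tropological vertex},
arXiv:2205.02555.

\bibitem{ELS} T.~Ekholm, P.~Longhi and V.~Shende, \emph{The skein valued
mirror of the topological vertex}, arXiv:2412.15454.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual
classes}, Invent. Math. 135 (1999), 487--518.

\bibitem{GV} T.~Graber and R.~Vakil, \emph{Relative virtual localization and
vanishing of tautological classes on moduli spaces of curves}, Duke Math. J.
130 (2005), 1--37.

\bibitem{Li1} J.~Li, \emph{Stable morphisms to singular schemes and relative
stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem{Li2} J.~Li, \emph{A degeneration formula of GW-invariants},
J. Differential Geom. 60 (2002), 199--293.

\bibitem{LLLZ} J.~Li, C.-C.~M.~Liu, K.~Liu and J.~Zhou, \emph{A mathematical
theory of the topological vertex}, Geom. Topol. 13 (2009), 527--621;
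arXiv:math/0408426.

\bibitem{LLZ1} C.-C.~M.~Liu, K.~Liu and J.~Zhou, \emph{A proof of a
conjecture of Mari\~no-Vafa on Hodge integrals}, J. Differential Geom. 65
(2003), 289--340.

\bibitem{LLZ2} C.-C.~M.~Liu, K.~Liu and J.~Zhou, \emph{A formula of
two-partition Hodge integrals}, J. Amer. Math. Soc. 20 (2007), 149--184.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MOOP} D.~Maulik, A.~Oblomkov, A.~Okounkov and R.~Pandharipande,
\emph{Gromov-Witten/Donaldson-Thomas correspondence for toric 3-folds},
Invent. Math. 186 (2011), 435--479.

\bibitem{MR} D.~Maulik and D.~Ranganathan, \emph{The GW/PT conjectures for
toric pairs}, arXiv:2603.07772.

\bibitem{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the
moduli space of curves}, in Arithmetic and Geometry II, Progr. Math. 36,
Birkh\"auser, 1983, 271--328.

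\bibitem{NT} T.~Nakatsu and K.~Takasaki, \emph{Three-partition Hodge
integrals and the topological vertex}, Comm. Math. Phys. 376 (2020),
201--234; arXiv:1812.11726.

\bibitem{Oko} A.~Okounkov, \emph{Lectures on K-theoretic computations in
enumerative geometry}, arXiv:1512.07363.

\bibitem{OP3} A.~Okounkov and R.~Pandharipande, \emph{Hodge integrals and
invariants of the unknot}, Geom. Topol. 8 (2004), 675--699.

\bibitem{OP1} A.~Okounkov and R.~Pandharipande, \emph{Gromov-Witten theory,
Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006), 517--560.

\bibitem{OP2} A.~Okounkov and R.~Pandharipande, \emph{The equivariant
Gromov-Witten theory of $\PP^1$}, Ann. of Math. 163 (2006), 561--605.

\bibitem{ORV} A.~Okounkov, N.~Reshetikhin and C.~Vafa, \emph{Quantum
Calabi-Yau and classical crystals}, in The Unity of Mathematics, Progr.
Math. 244, Birkh\"auser, 2006, 597--618.

\end{thebibliography}

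\end{document}
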